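\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Rr}{\mathring{R}}
\newcommand{\What}{\widehat{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
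\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}

\title[Noncommutative resolutions of quiver Coulomb branches]{Noncommutative resolutions of quiver Coulomb branches: noncommuting flavors and arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, over every field, which Coulomb branches of quiver gauge theories have a noncommutative crepant resolution. The only obstruction is an affine Dynkin diagram of type D or E immersed in the quiver, with null root bounded by the dimension vector. In its absence, we construct a resolution by allowing the flavors of a cylindrical KLRW algebra to lie in a nonabelian ordered group.

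We also determine when the usual cylindrical KLRW algebra is a resolution, and so extend Webster's theorem on these algebras to all characteristics. Some of our examples have no projective symplectic resolution.
\end{abstract}
\maketitle

\section{Introduction}

Webster showed in \cite{Web1,Web2} that the Coulomb branch of a quiver gauge theory has an explicit noncommutative resolution, provided that it has a commutative resolution of a particular kind and that the characteristic is zero or large. In this paper we remove both provisos. We find exactly when a noncommutative resolution exists, and we construct one whenever it does.

Let $\Gamma$ be a finite quiver, possibly with loops and multiple edges, and let $\mathbf v,\mathbf w$ be dimension vectors. For a field $\kk$, let $\fM=\fM_\kk$ be the Coulomb branch \cite{BFN1}, with coefficients in $\kk$, of
\[G=\prod_i GL(\C^{v_i}),\qquad V=\bigoplus_{i\to j}\Hom(\C^{v_i},\C^{v_j})\oplus\bigoplus_i\Hom(\C^{v_i},\C^{w_i}).\]
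Its dimension is $2n$, where $n=\sum v_i$. Let $Q$ be the Crawley-Boevey quiver, which has an extra vertex $\infty$ and $w_i$ edges $i\to\infty$. Let $\alpha=(\mathbf v,1)$ be its dimension vector.

A {\bf noncommutative crepant resolution} (NCCR) of a normal Gorenstein domain $A$ is an algebra $\End_A(M)$, with $M\neq0$ finitely generated and reflexive, which is maximal Cohen--Macaulay (MCM) over $A$ and has finite global dimension \cite{VdB}. When we say that a ring has an NCCR, this includes the assertion that it is normal and Gorenstein.

\begin{definition}
An {\bf affine diagram} in $(Q,\alpha)$ is a map of graphs $\iota\colon D\to Q$, where $D$ is a simply laced affine Dynkin diagram with minimal null root $\delta$, such that:
\begin{enumerate}
\item $\iota$ is an immersion, that is, it is injective on the half-edges at each vertex;
\item $\iota$ induces the zero map on $H_1(-;\Z)$;
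\item $\iota_*\delta\le\alpha$, where $(\iota_*\delta)_i=\sum_{\iota(p)=i}\delta_p$.
\end{enumerate}
\end{definition}
Condition (2) is automatic in types D and E. We can now state the main theorem.

\begin{itheorem}\label{thm:A}
Over any field $\kk$, the Coulomb branch $\fM_\kk$ has an NCCR if and only if $(Q,\alpha)$ contains no affine diagram of type D or E. In this case, the cylindrical KLRW algebra with a free flavor, defined over $\Z$ in Section \ref{sec:alg}, gives an NCCR over every field.
\end{itheorem}

In a cylindrical KLRW algebra, each edge has a flavor, which is the distance from a strand to its ghost. In \cite{Web2} the flavors are real numbers. A free flavor modifies these by infinitesimals which generate a free group. For real flavors the answer is different.

\begin{itheorem}\label{thm:B}
Over any field $\kk$, the cylindrical KLRW algebra with a generic real flavor is an NCCR of $\fM_\kk$ if and only if $(Q,\alpha)$ contains no affine diagram of any type. This holds whenever $\fM_\C$ has a BFN resolution, that is, whenever one of the partial resolutions of \cite{BFN3} is smooth.
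\end{itheorem}

Thus \cite[Th.~D]{Web2} is true in every characteristic, as Webster expected. His proof uses quantization in large characteristic, following Bezrukavnikov and Kaledin (see \cite{Kal}). The recent resolutions of type A affine Schubert varieties in \cite{DK} have the same restriction. Note that if $\Gamma$ is of finite or affine type A, there are no affine diagrams for any $\mathbf v,\mathbf w$. The two theorems already differ for quivers with one vertex.

\begin{icorollary}\label{cor:C}
Let $\Gamma$ have one vertex and at least two loops, and let $w\geq1$. Then $\fM_\kk$ has an NCCR if and only if $v\le4$. For $v=4$, the variety $\fM_\C$ is a conical symplectic singularity with an NCCR and no projective symplectic resolution.
\end{icorollary}

We treat only the algebras here. We do not prove the small characteristic version of \cite[Th.~E]{Web2}, which concerns tilting generators on BFN resolutions.

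Let us describe the proofs and their sources. For existence, we resolve the diagonal bimodule by bimodules induced from planar KLR algebras. This is modeled on the resolution of Opdam and Solleveld for affine Hecke algebras \cite{OS}. The planar input extends results of Kato, McNamara and Brundan--Kleshchev--McNamara in finite type \cite{Kat,McN,BKM}. For the converse, we deform an arbitrary NCCR to characteristic $0$ and then repeatedly in the mass parameters. This replaces $Q$ by iterated abelian covers, a device used by Weist for quiver moduli \cite{Wei}. We arrive at a minimal nilpotent orbit, where we quantize. Deforming and quantizing by means of the vanishing of $H^1$ and $H^2$ is familiar from the theory of tilting bundles \cite{Kal}.

\section{Cylindrical KLRW algebras with noncommuting flavors}\label{sec:alg}

\subsection{Longitudes and local quivers}

Let $F$ be the free group on the edges of $Q$. Fix a total order on $F$ invariant under left and right multiplication, such as the Magnus order. Our longitudes lie in the group $\LL=\R\times F\times\R$, ordered lexicographically and written multiplicatively. The elements $t^b=(b,1,0)$ and $\epsilon^u=(0,1,u)$ are central. The quotient $\LL/t^\Z$ takes the place of the circle.

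\begin{definition}
A {\bf flavor} $\beta$ is a choice of $\beta_e\in\LL$ for each edge of $Q$, of one of two kinds.
\begin{enumerate}
\item It is {\bf free} if $\beta_e=(b_e,e,0)$, with $b_e\in\R$ arbitrary.
\item It is {\bf generic real} if $\beta_e=t^{b_e}$, where $\sum h_eb_e\notin\Z$ for every nonzero $h\in H_1(Q;\Z)$ with $\sum|h_e|\le n+1$.
\end{enumerate}
\end{definition}

Let $\Omega=\{1,\dots,n,\infty\}$ be the set of {\bf strands}. Give each strand $a$ a label $i(a)$, using each vertex $i$ exactly $\alpha_i$ times. A {\bf configuration} is a point $z\in\LL^\Omega$ with $z_\infty=1$.

The {\bf local quiver} $Q_z$ has as vertices the distinct pairs $(i(a),z_at^\Z)$. Its dimension vector $\alpha_z$ counts the strands giving each pair. For each $e\colon i\to j$, it has an edge $(i,g\beta_et^\Z)\to(j,gt^\Z)$ whenever both of these are vertices. The map $Q_z\to Q$ is an immersion.

On any quiver, put $|\gamma|=\sum\gamma_i$ and
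\[(\gamma,\gamma')=2\sum_i\gamma_i\gamma_i'-\sum_{i\to j}(\gamma_i\gamma'_j+\gamma_j\gamma_i').\]
We identify a vertex with the corresponding basis vector. Call $\gamma$ {\bf weakly positive} if $(\gamma',\gamma')>0$ whenever $0<\gamma'\le\gamma$.

\begin{lemma}\label{lem:pos}\hfill
\begin{enumerate}
\item If a dimension vector $\gamma$ on a simple graph is not weakly positive, then there is a full subgraph of affine type with $\delta\le\gamma$.
\item The graph $Q_z$ is simple. If $\gamma\le\alpha_z$ is not weakly positive, then $(Q,\alpha)$ contains an affine diagram with $|\delta|\le|\gamma|$. If $\beta$ is free, this diagram has type D or E, so $|\gamma|\geq6$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is Ovsienko's argument. Take $\gamma>0$ minimal with $q=(\gamma,\gamma)/2\le0$. Its support is connected and $|\gamma|\geq3$. For $i$ in the support, minimality gives $q-(\gamma,i)+1\geq1$. Hence $2q=\sum\gamma_i(\gamma,i)\le|\gamma|q$. This forces $q=0$ and $(\gamma,i)=0$ on the support. So the support is affine and $\gamma=\delta$.

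(2) A cycle in $Q_z$ maps to a closed walk without backtracking, of length at most $n+1$, along which the product of the $\beta_e^{\pm1}$ lies in $t^\Z$. For a free flavor there is no such walk. For a generic real flavor the walk is null-homologous, and so has length at least $4$. Now apply (1).
\end{proof}

\subsection{Walls and chambers}

A {\bf wall} is an equation $z_a=z_bgt^k$, with $a\neq b$ and $k\in\Z$, of one of three types:
\begin{enumerate}
\item a {\bf root wall} has $i(a)=i(b)$ and $g=1$ (we identify $(a,b,k)$ with $(b,a,-k)$);
\item a {\bf matter wall} has $g=\beta_e$ for an edge $e\colon i(a)\to i(b)$;
\item a {\bf seam} has $b=\infty$ and $g=t^{b_0}$, for a fixed real number $b_0\notin\bigcup_e(b_e+\Z)$.
\end{enumerate}
A configuration has sign $+$, $0$ or $-$ on a wall according as $z_a$ is greater than, equal to or less than $z_bgt^k$. The resulting sign vectors are the {\bf faces}, and those with no zeros are the {\bf chambers}. Two faces differ on finitely many walls. For chambers, we denote this number by $d(c,c')$.

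Let $\sigma\circ\tau$ be the sign vector which agrees with $\sigma$ where $\sigma\neq0$ and with $\tau$ elsewhere. Write $\sigma\le\tau$ if $\sigma\circ\tau=\tau$. The walls through $\sigma$ define an arrangement $\mathcal A_\sigma$ of hyperplanes $u_a=u_b$ in $\R^n$, where $u_\infty=0$. Distinct walls give distinct hyperplanes, since $Q_z$ is simple. Let $V_\sigma$ be their intersection and put $\dim\sigma=\dim V_\sigma$.

Let $W=\prod S_{v_i}$. The group $\What=\Z^n\rtimes W$ acts on configurations by permuting the $z_a$ and multiplying them by powers of $t$. Each root wall $H$ has a reflection $s_H\in\What$. The faces need not come from a real hyperplane arrangement, but they satisfy the composition and elimination axioms for oriented matroids.

\begin{lemma}\label{lem:faces}
Let $\sigma,\tau$ be faces.
\begin{enumerate}
\item The vector $\sigma\circ\tau$ is a face. The faces $\geq\sigma$ form the face poset of $\mathcal A_\sigma$.
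\item If $\sigma,\tau$ have opposite nonzero signs on $H$, then some face lies on $H$ and agrees with $\sigma$ wherever $\sigma$ and $\tau$ agree.
\item Chambers $c,c'$ are joined by a gallery of $d(c,c')$ steps, each crossing one wall.
\item There are finitely many $\What$-orbits of faces. The stabilizer $\What_\sigma$ is generated by the reflections in the root walls through $\sigma$.
\item Every face lies above one of dimension $0$. A face of dimension $1$ lies above exactly two, and appears as opposite rays in their arrangements.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z,z'$ have faces $\sigma,\tau$.

(1) For small $u\in\R^n$, the configuration $(z_a\epsilon^{u_a})$ has the sign of $u_a-u_b$ on a wall through $z$, and the sign of $z$ on other walls. Put $d_a=z'_az_a^{-1}$. On a wall through $z$, the sign of $z'$ is found by comparing $d_a$ with $d_b$. So we obtain $\sigma\circ\tau$ by choosing the $u_a$ in the same order as the $d_a$.

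(2) Say $z_a>z_bg$ and $z'_a<z'_bg$, where $H$ is $z_a=z_bg$. Choose $p\in\LL$ with $pz'_bg=z_a$, and let $z''$ be the coordinatewise maximum of $z$ and $pz'$. It lies on $H$, and has every sign common to $z$ and $z'$. Left multiplication by $(z''_\infty)^{-1}$ makes it a configuration.

(3) Choose $H$ separating $c$ and $c'$, and let $\sigma$ be given by (2). The sequence $c,\sigma\circ c,\sigma\circ c',c'$ crosses no wall twice. Its outer pairs are handled by induction on $d$, and its middle pair lies in $\mathcal A_\sigma$.

(4) After translation, $t^{b_0}\le z_a<t^{b_0+1}$ for $a\neq\infty$. Only finitely many faces meet this box. If $w$ fixes $\sigma$, the seams show that $w\in W$, and then the root walls show that $wz=z$.

(5) The walls through $z$ define a graph on $\Omega$. If $\dim\sigma>0$, it has a component $J$ not containing $\infty$. Multiply the $z_a$ with $a\in J$ on the left by $p\in\LL$. Only walls joining $J$ to its complement change sign, each at one value of $p\neq1$. These values form a nonempty finite union of cosets of $t^\Z$. The nearest ones above and below $1$ give two faces below $\sigma$. If $\dim\sigma=1$, every configuration on all the walls through $z$ arises in this way, so there are no others.
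\end{proof}

For a real flavor, the proof of (1), applied to the real part of a configuration, shows that the faces are those of the usual periodic arrangement in $\R^n$.

\subsection{The definition of the algebra}

Let $\bS=\Z[x_1,\dots,x_n,m_e]$, with one {\bf mass} $m_e$ for each edge, and put $x_\infty=0$. A root wall has the {\bf root} $x_a-x_b$, and a matter wall has the {\bf weight} $x_a-x_b+m_e$. Let $\bS^\circ$ be obtained by inverting the roots. We work in $\bS^\circ\rtimes\What$, where $\Z^n$ acts trivially on $\bS^\circ$. Let $\cH$ be the affine nilHecke ring, generated by $\bS$, $\What$ and all $(x_a-x_b)^{-1}(1-s_H)$.

Let $\phi(c',c)$ be the product of the weights of the matter walls which are negative on $c$ and positive on $c'$. Let $\kappa(c',c)$ be the product of the roots of the root walls separating $c$ and $c'$, each written so that $c'$ is on the positive side. For chambers separated by a single wall $H$, put
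\[\psi_{c',c}=\begin{cases}\kappa(c',c)^{-1}(1-s_H)&\text{if $H$ is a root wall,}\\ \phi(c',c)&\text{otherwise.}\end{cases}\]
In general, let $\psi_{c',c}$ be the product of these along a chosen minimal gallery.

\begin{definition}
The category $\bB$ has the chambers as objects. Its morphism spaces $\bB(c,c')\subset\bS^\circ\rtimes\What$ are generated by $\bS\subset\bB(c,c)$, by $w\colon c\to wc$ for $w\in\What$, and by $\psi_{c',c}\colon c\to c'$. Let $\bR=\bigoplus\bB(c,c')$, summed over representatives of the orbits of chambers. Setting all $m_e=0$ and tensoring with $\kk$ gives a category $\cB$ and the {\bf cylindrical KLRW algebra} $\Rr=\Rr_\beta$.
\end{definition}

\begin{proposition}\label{prop:basis}
The space $\bB(c,c')$ consists of the $f=\sum f_ww\in\cH$ such that $f_w\in\phi(c',wc)\bS^\circ$ for all $w$. It is free over $\bS$, on either side, with basis $\psi_{c',wc}w$ for $w\in\What$. Giving this element length $d(c',wc)$ defines a filtration on $\bB$, and in $\gr\bB$ we have
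\begin{equation}\label{eq:gr}
\psi_{c'',c'}\psi_{c',c}=\begin{cases}\psi_{c'',c}&\text{if }d(c'',c')+d(c',c)=d(c'',c),\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Expand $\psi_{c',c}$. The coefficient of $1\in\What$ is $\phi(c',c)/\kappa(c',c)$. Any other $w$ which occurs comes from folding the gallery at some root walls. So $wc$ is separated from $c'$ by fewer walls than $c$ is, and also by fewer root walls.

The stated conditions hold for the generators and are preserved by composition. Conversely, let $f$ satisfy them. Choose $w$ in its support with the most root walls between $wc$ and $c'$. The signs of a chamber on root walls are those of an ordinary alcove, so the Kostant--Kumar basis of $\cH$ \cite{KoKu} shows that $f_w\in\kappa(c',wc)^{-1}\bS$. Because of the masses, weights are coprime to roots. Hence $f_w$ is an $\bS$-multiple of the leading coefficient of $\psi_{c',wc}w$. Subtract this multiple and induct. The remaining claims follow by comparing leading coefficients.
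\end{proof}

The leading coefficients stay nonzero in $\cB$, so $\cB$ also embeds in the corresponding skew group ring. For a real flavor, our generators are, up to sign conventions, the operators of \cite[\S8.1]{Web2} at $h=0$, and the basis of \cite[Lem.~8.10]{Web2} maps to ours. Thus $\Rr$ is Webster's algebra, up to repetition of isomorphic idempotents.

\subsection{Comparison with Coulomb branches}

For $\lambda\in\Z^n$, the polynomials $\phi_\lambda=\phi(c,\lambda c)$ and $\kappa_\lambda=\kappa(c,\lambda c)$ do not depend on $c$ or $\beta$. By Proposition \ref{prop:basis}, neither does
\[\bA=\bB(c,c)\cap\bS^\circ[\Z^n]^W.\]
This ring is central in $\bR$.

Take a configuration in which all strands of label $i$ have the same generic real longitude, and a chamber $c_0$ above its face. Then $\bB(c_0,c_0)$ is independent of $\beta$. It contains the finite nilHecke ring $\End_{\bS^W}(\bS)$, which is a matrix algebra over $\bS^W$. Let $\se$ be a rank one idempotent in it.

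\begin{proposition}\label{prop:center}
We have $\bA\cong\se\bR\se$ and $\bS\otimes_{\bS^W}\bA=\bB(c,c)\cap\bS^\circ[\Z^n]$. The ring $\bA$ is finitely generated and flat over $\bS^W$, and $\bR$ is a finite $\bA$-module.
\end{proposition}
\begin{proof}
By Galois descent, $\se(\bS^\circ\rtimes\What)\se\cong\bS^\circ[\Z^n]^W$. So $\bB(c_0,c_0)$ is a matrix algebra over the commutative ring $\se\bR\se$. Its center commutes with $\bS$ and $W$, and therefore equals $\bA$. This gives the first claim and flatness. The second claim follows by taking the centralizer of $\bS$.

For $\lambda\in\pm\{0,1\}^n$, consider the minuscule monopole operator
\[M_\lambda=\sum_{\mu\in W\lambda}(\phi_\mu/\kappa_\mu)\,\mu.\]
If $\partial$ is the longest divided difference operator of $W$, then $M_\lambda\partial=\partial g\lambda\partial$ for a suitable $g\in\bS$. Hence $M_\lambda\in\cH$, and so $M_\lambda\in\bA$.

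Let $r_\mu\in\gr\bB(c',c')$ be the symbol of $\psi_{c',\mu c'}\mu$. By \eqref{eq:gr}, the ring $P=\bigoplus_\mu\bS r_\mu$ is commutative and is generated over $\bS$ by the $r_\mu$ with $\mu\in\pm\{0,1\}^n$. These satisfy $r_\mu^2=\gr(M_\mu)r_\mu$. So $P$ is finite over the subring generated by $\bS^W$ and the $\gr(M_\lambda)$.

Now fix $w\in W$. The signed number of walls in a family $(a,b,g)$ between $c'$ and $\mu wc$ is $\mu_a-\mu_b$ plus a constant. The signs of these functions cut $\Z^n$ into the lattice points of finitely many rational polyhedra. Each of these sets is a finite union of translates of the lattice points in the recession cone. By \eqref{eq:gr}, the space $\gr\bB(c,c')$ is therefore finite over $P$. The finiteness claims follow.
\end{proof}

By \cite[Th.~6.15]{Web2}, the specialization $A=\se\Rr\se$ of $\bA$ is $\kk[\fM]$. It is a domain, and $\Spec\bA$ is its mass deformation. The existence half of our theorems is the following statement.

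\begin{theorem}\label{thm:local}
Let $\mathfrak m$ be a maximal ideal of $A$. Suppose that either
\begin{enumerate}
\item[(a)] every $\alpha_z$ is weakly positive, or
\item[(b)] $\beta$ is free, and no six of the $x_a$, $a\in\Omega$, are equal at $\mathfrak m$.
\end{enumerate}
Then $\Rr_{\mathfrak m}\cong\End_A(\Rr\se)_{\mathfrak m}$ is an NCCR of $A_{\mathfrak m}$, of global dimension $2n$.
\end{theorem}
The proof is in Section \ref{sec:pf-local}. Case (b) says that every quiver Coulomb branch has an NCCR outside codimension $5$. We will use this to prove nonexistence.

\section{The obstruction}\label{sec:obs}

\subsection{Local models}

In this subsection and the next, $(Q,\alpha)$ is any quiver with a dimension vector, and every vertex is gauged. Let $\bX(Q,\alpha)=\Spec\bA$ for this unframed theory. Write $X_m(Q,\alpha)$ for its fiber at masses $m$, and $X=X_0$. Let $y\in\bA$ be the translation $(1,\dots,1)$. If $\alpha_i=1$ for some $i$, then $y$ and the variable $x_a$ of label $i$ split off a factor. In particular, for a Crawley-Boevey quiver we have $X(Q,\alpha)=\fM\times T^*\Gm$.

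Let $K$ be a field, with $m_e\in K$ for each edge and $\xi_a\in K$ for each strand. Define $(Q_\xi,\alpha_\xi)$ as we did local quivers. Its vertices are the pairs $(i(a),\xi_a)$, and its edges record the relations $\xi_a-\xi_b+m_e=0$. Give each edge the mass of its image in $Q$. The next lemma is an integral form of the localization in \cite[\S5]{BFN1}; see also \cite{Web3}.

\begin{lemma}\label{lem:etale}
On the open subset of $\bX(Q_\xi,\alpha_\xi)$ obtained by inverting all roots and weights of $Q$ which are nonzero at $(\xi,m)$, there is an \'etale map to $\bX(Q,\alpha)$. It is defined over $\Z[m_e]$ and preserves $y$. Translation by $\xi$ identifies $X_m(Q_\xi,\alpha_\xi)_K$ with $X(Q_\xi,\alpha_\xi)_K$.
\end{lemma}
\begin{proof}
Use primes for the objects attached to $Q_\xi$, and invert the stated elements. Clearly $\cH'\subset\cH$. Conversely, let $f\in\cH$ be supported on $\What'$, and let $w$ have maximal length in its support. Then $f_w$ is a multiple of the leading coefficient of the basis element of $\cH'$ indexed by $w$, since the other roots are units. The other terms of that basis element are below $w$ in the Bruhat order of $\What'$, hence in that of $\What$. By induction $f\in\cH'$.

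The divisibility conditions of Proposition \ref{prop:basis} for the two theories also agree. So $\bS\otimes_{\bS^W}\bA=\bS\otimes_{\bS^{W'}}\bA'$ by Proposition \ref{prop:center}. Taking $W'$-invariants gives $\bA'=\bS^{W'}\otimes_{\bS^W}\bA$, and $\bS^W\to\bS^{W'}$ is \'etale on our open set. Finally, translation by $\xi$ removes the masses from all the weights of $Q_\xi$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $\iota\colon D\to Q$ be an affine diagram with $\iota_*\delta=\alpha$. Then $(\alpha,i)\le0$ for all $i$. The ring $\bA$ is nonnegatively graded, with $\deg x_a=\deg m_e=2$ and degree zero part $\Z[y^{\pm1}]$.
\end{lemma}
\begin{proof}
For each vertex $p$ of $D$, the number $2\delta_p$ is the sum of $\delta$ over the neighbors of $p$. Sum over $p\in\iota^{-1}(i)$. Distinct lifts of a half-edge at $i$ lead to distinct vertices of $D$, so $(\alpha,i)\le0$.

By the monopole formula \cite[\S2(iii)]{BFN1}, the ring $\bA$ has a graded filtration with one subquotient $\bS^{W_\lambda}$ for each dominant $\lambda$, generated in degree
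\[\sum_{\text{weights}}|\lambda_a-\lambda_b|-\sum_{\text{roots}}|\lambda_a-\lambda_b|.\]
This function is additive on sums of indicator vectors of nested sets of strands. On a set with dimension vector $\gamma$, its value is $-(\gamma,\alpha-\gamma)$. We may assume $\alpha$ has full support. Writing $\gamma_i=r_i\alpha_i$, we have
\[(\gamma,\alpha-\gamma)=\sum_ir_i(1-r_i)\alpha_i\,(\alpha,i)-\sum_{i\to j}\alpha_i\alpha_j(r_i-r_j)^2\le0.\]
If equality holds with $0<\gamma<\alpha$, then $r$ is constant, $Q$ is affine and $\alpha$ is divisible. If $Q$ is a tree, then $\iota$ is an isomorphism and $\alpha=\delta$ is indivisible. If $Q$ is a cycle, then $\iota$ lifts to an immersion into an infinite line, which is impossible.
\end{proof}

In this situation, the {\bf vertex} $o\in X(Q,\iota_*\delta)(\Z)$ is the point where $y=1$ and all functions of positive degree vanish. For $Q=D$, the results of \cite{BFN2} and \cite{MOV} give
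\begin{equation}\label{eq:min}
X(D,\delta)_\C\cong\overline{\cO}\times T^*\Gm,
\end{equation}
where $\cO$ is the minimal nilpotent orbit of the corresponding finite type. The vertex lies over the singular point $0\in\overline\cO$.

Any affine diagram lifts to the universal abelian cover of $Q$, which is a simple graph. Let $\iota'\colon D\to Q'$ be a lift, where $Q'$ is the full subquiver of the cover on the image. Call $\iota$ {\bf full} if $\iota'$ is an isomorphism.

\begin{lemma}\label{lem:lift}\hfill
\begin{enumerate}
\item For generic integral masses $m$, there is a point $p\in X_m(Q,\iota_*\delta)(\Q)$ whose germ is \'etale isomorphic to that of $X(Q',\iota'_*\delta)$ at its vertex. Scaling by a variable $\pi$ gives a $\Q[\pi]$-point $\pi\cdot p$ of $X_{\pi^2m}(Q,\iota_*\delta)$, which equals $o$ at $\pi=0$.
\item If $(Q,\alpha)$ contains an affine diagram, then it contains a full one.
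\end{enumerate}
\end{lemma}
\begin{proof}
(1) The pullback of $m$ to the cover is the coboundary of an integer function $\xi$ on its vertices. For generic $m$ we have $(Q_\xi,\alpha_\xi)=(Q',\iota'_*\delta)$. Let $p$ be the image of the vertex under Lemma \ref{lem:etale}. Since $y(p)=1$, Lemma \ref{lem:vertex} gives the limit.

(2) By Lemma \ref{lem:vertex}, the vector $\iota'_*\delta$ is not weakly positive. Apply Lemma \ref{lem:pos}(1) to $Q'$.
\end{proof}

\subsection{Deforming resolutions}

Call a variety {\bf resolvable} at a rational point if its complete local ring there has an NCCR. NCCRs persist under localization and under flat maps with geometrically regular fibers, such as completions and separable field extensions. Also, if $X\times\mathbb A^r$ is resolvable at $(p,0)$ over $K$, then $X$ is resolvable at $p$ over the fraction field of $K[[u_1,\dots,u_r]]$. To see this, localize and complete at the ideal of $\{p\}\times\mathbb A^r$.

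\begin{proposition}\label{prop:deform}
Let $O$ be a complete discrete valuation ring with uniformizer $\pi$, let $m_e\in\pi O$, and let $p\in X_m(Q,\alpha)(O)$. If the special fiber is resolvable at $p$, then so is the generic fiber.
\end{proposition}

\begin{proposition}\label{prop:min}
In types D and E, over an algebraically closed field of characteristic $0$, the variety $\overline\cO$ is not resolvable at $0$.
\end{proposition}
These are proven in Sections \ref{sec:pf-deform} and \ref{sec:pf-min}.

\subsection{The main theorems}

We return to the Crawley-Boevey quiver $(Q,\alpha)$.

\begin{proof}[Proof of Thm.~\ref{thm:A}]
If there is no affine diagram of type D or E, apply Lemma \ref{lem:pos}(2) and Theorem \ref{thm:local}(a) to a free flavor.

Suppose that $\iota\colon D\to Q$ has type D or E and that $\fM_\kk$ has an NCCR. We may assume $\kk$ is infinite. Take $m=0$. Let $\xi$ vanish on a set of strands with dimension vector $\iota_*\delta$, and take distinct nonzero values on the others. Each other strand contributes a factor $T^*\Gm$ to the local model of Lemma \ref{lem:etale}. So $X(Q,\iota_*\delta)$ is resolvable at $o$ over some field. If this field has positive characteristic, apply Proposition \ref{prop:deform} to its Cohen ring, with $m=0$ and $p=o$. Thus we may assume the field is $K\supset\Q$.

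By Lemma \ref{lem:lift}(1) and Proposition \ref{prop:deform} for $K[[\pi]]$, the variety $X(Q',\iota'_*\delta)$ is resolvable at its vertex over $K((\pi))$. Replace $\iota$ by $\iota'$ and repeat. The number of vertices in the image is nondecreasing and bounded. When it fails to increase, $Q'\to Q$ is an embedding which is zero on $H_1$. Then $Q'$ is a tree, so $Q'=D$. After enlarging the field, \eqref{eq:min} contradicts Proposition \ref{prop:min}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:B}]
If there is no affine diagram, then $\Rr$ is an NCCR by Lemma \ref{lem:pos}(2) and Theorem \ref{thm:local}(a). Otherwise, choose a full diagram $\iota\colon D\to Q$, and take $m,\xi,p$ as in Lemma \ref{lem:lift}.

{\bf There is no BFN resolution}: Let $\tilde X^d$ be the partial resolution attached to an integral cochain $d=(d_e)$. The degree $k$ part of its homogeneous coordinate ring is described like $\bA$, with $\lambda_a-\lambda_b$ shifted by $kd_e$ in the divisibility conditions for $e$ \cite{BFN3}, \cite[Th.~6.19]{Web2}. So Lemma \ref{lem:etale} and its proof apply to $\tilde X^d$.

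If $\tilde X^d(Q,\alpha)_\C$ is smooth, it follows as above that $\tilde X^d(Q,\iota_*\delta)$ is smooth over $o$. The family $\tilde X^d_{\pi^2m}$ is flat over $\C[\pi]$ and proper over $X_{\pi^2m}$. So its fiber is smooth over $\pi\cdot p$ for general $\pi$. But $\iota^*d$ is a coboundary, so the local model there is $\tilde X^{\iota^*d}(D,\delta)=X(D,\delta)$. This is singular by \eqref{eq:min}.

{\bf The algebra $\Rr_\beta$ is not an NCCR}: By Theorem \ref{thm:A}, we may assume there is no diagram of type D or E. Then $D$ is a cycle. It avoids $\infty$, since otherwise it would traverse some edge at $\infty$ exactly once.

Let $\beta'$ be the free flavor with the same $b_e$, so that $\Rr_{\beta'}$ is an NCCR. Every chamber for $\beta$ is a chamber for $\beta'$. By Proposition \ref{prop:basis}, we have $\Rr_\beta=\se'\Rr_{\beta'}\se'$ for an idempotent $\se'$. If $\Rr_\beta$ were an NCCR, its MCM module $\se'\Rr_{\beta'}$ would be projective, and $\se'$ would generate $\Rr_{\beta'}$ as an ideal. So it suffices to show that the support of the finite $\bA$-module $N=\bR_{\beta'}/\bR_{\beta'}\se'\bR_{\beta'}$ meets $m=0$ in every characteristic.

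Identify the vertices of $D$, in cyclic order, with the strands $J=\{1,\dots,r\}$. Its edges give matter walls $H_j\colon z_j=z_{j+1}g_j$, with indices mod $r$, where each $g_j$ is a flavor or its inverse. The inequalities $z_j<z_{j+1}g_j$ have a common solution exactly when $g_r\cdots g_1>1$. This product is $1$ for $\beta$, and is not $1$ for $\beta'$. After reversing the cycle if necessary, we find a chamber $c$ for $\beta'$ which satisfies all these inequalities. No chamber for $\beta$ does.

Take variables $u_a$ for $a\in\Omega\setminus J$. Specialize the masses to $\pi^2m$, and set $x_a=\pi^2\xi_a-u_\infty$ for $a\in J$ and $x_a=u_a-u_\infty$ otherwise. The weights of the $H_j$ vanish here, and no root does. For $f\in\bB(c,c)$, let $\chi(f)$ be the sum of the values of $f_\lambda$ over the $\lambda\in\Z^n$ which are constant on $J$.

Such a $\lambda$ fixes each $H_j$. So a gallery from $\lambda c$ to $c$ which passes through a chamber for $\beta$ crosses some $H_j$ in both directions. The same holds if it passes through $\mu c$, where $\mu$ is not constant on $J$. By the divisibility in Proposition \ref{prop:basis}, the functional $\chi$ kills morphisms factoring through chambers for $\beta$, and $\chi(af)=\chi(a)\chi(f)$ for $a\in\bA$. As $\chi(1)=1$, the point $\chi|_{\bA}$ lies in the support of $N$.

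This point is the image of $(\pi\cdot p,(u_a,1)_{a\notin J})\in\bX(Q,\iota_*\delta)\times(T^*\Gm)^{\Omega\setminus J}$ under the map of Lemma \ref{lem:etale}. It specializes to the image of $(o,(u_a,1)_{a\notin J})$. The latter is defined over $\Z[u_a]$ with the $u_a$ and their differences inverted, so it specializes further to every characteristic.
\end{proof}

\section{A resolution of the diagonal}\label{sec:diag}

\subsection{The complex}

Let $S=\kk[x_1,\dots,x_n]$. We identify $\Rr$-modules with $\cB$-modules. For a face $\sigma$, let $\cB_\sigma\subset\cB$ have as objects the chambers $\geq\sigma$, and as morphisms those supported on $\What_\sigma$. By Proposition \ref{prop:basis}, it has basis $\psi_{c',wc}w$ with $w\in\What_\sigma$. If $\sigma\le\tau$, then $\cB_\tau\subset\cB_\sigma$. Define bimodules
\[C_p=\Big(\bigoplus_{\sigma_0<\dots<\sigma_p}\cB\otimes_{\cB_{\sigma_p}}\cB\Big)_{\What},\]
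where we take coinvariants for the action $f\otimes f'\mapsto fw^{-1}\otimes wf'$. The stabilizer of a chain is $\What_{\sigma_p}$, and it acts trivially on its summand. So $C_p$ has one summand for each orbit of chains. The simplicial differential and multiplication give a complex
\begin{equation}\label{eq:complex}
0\to C_n\to\dots\to C_0\to\cB\to0.
\end{equation}

The topological input is the following lemma; compare \cite{BCK}.

\begin{lemma}\label{lem:contract}\hfill
\begin{enumerate}
\item Prescribe signs on all but finitely many walls. The poset $U$ of faces with these signs is empty or contractible.
\item Let $c$ be a chamber and $E$ a finite set of walls. The poset of faces whose sign on each wall outside $E$ is zero or that of $c$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Induct on $|U|$. Choose a wall on which the sign varies, and split $U$ into $U^+,U^0,U^-$. Say $U^+$ contains a face $\tau$. For $\sigma\in U^0\cup U^+$, the set of faces of $U^+$ above $\sigma$ is again given by prescribing signs, and contains $\sigma\circ\tau$. It is contractible by induction. By Quillen's fiber lemma, $U^0\cup U^+$ is homotopy equivalent to $U^+$, so it is contractible. If $U^-\neq\emptyset$, the same holds for $U^0\cup U^-$, and $U^0$ is nonempty by Lemma \ref{lem:faces}(2). Then $U$ is a union of two contractible complexes with contractible intersection.

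(2) Apply the fiber lemma in the same way to the subposet where the signs outside $E$ equal those of $c$.
\end{proof}

\begin{proposition}\label{prop:exact}
Each $\cB(-,c')$ is a projective right $\cB_\sigma$-module, and \eqref{eq:complex} is exact.
\end{proposition}
\begin{proof}
For chambers $c_1\geq\sigma$ and $c_2$, we have $d(c_2,c_1)=d(c_2,\sigma\circ c_2)+d(\sigma\circ c_2,c_1)$. So \eqref{eq:gr} shows that $\cB(-,c')$ is filtered free over $\cB_\sigma$ on the elements $\psi_{c',(w\sigma)\circ c'}w$ for $w\in\What/\What_\sigma$. It follows that $C_p(c,c')$ has a right $S$-basis
\[[w,\sigma_\bullet]=\psi_{c',\sigma_p\circ c'}\otimes\psi_{\sigma_p\circ c',wc}\,w,\]
indexed by all $w\in\What$ and all chains $\sigma_\bullet$.

Fix $w$. Let $Z(\sigma)$ be the set of walls with $c'$ and $wc$ on one side and $\sigma$ strictly on the other. The element $[w,\sigma_\bullet]$ has length $d(c',wc)+2|Z(\sigma_p)|$. By \eqref{eq:gr}, in the associated graded complex, deleting a face from $\sigma_\bullet$ gives the corresponding basis vector if $Z$ of the top face is unchanged, and gives zero otherwise. So this complex is a direct sum of complexes $G_{w,Z}$. Here $Z$ is a finite set of walls not separating $c'$ from $wc$, and the augmentation belongs to $Z=\emptyset$.

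The poset $\{\sigma\mid Z(\sigma)\subset Z\}$ is contractible by Lemma \ref{lem:contract}(2). Its augmented chain complex over $S$ has a filtration with subquotients $G_{w,Z'}$ for $Z'\subset Z$. By induction on $|Z|$, every $G_{w,Z}$ is exact.
\end{proof}

The terms of \eqref{eq:complex} are projective right modules, so it stays exact on tensoring with a module $L$. We obtain a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}=\bigoplus_{\{\sigma_0<\dots<\sigma_p\}/\What}\Ext^q_{\cB_{\sigma_p}}(L,L')\ \Longrightarrow\ \Ext^{p+q}_{\Rr}(L,L').
\end{equation}

\subsection{Planar KLR algebras}

For the rest of this section we may take $\kk$ algebraically closed, since Ext commutes with field extension. Let $R(\gamma)$ be the KLR algebra of a simple graph \cite{KL}, and let $\circ$ denote induction. Induction is exact and preserves projectives.

\begin{lemma}\label{lem:KLR}
If $\gamma$ is weakly positive, then every simple graded $R(\gamma)$-module $L$ has $\pd L\le|\gamma|$.
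\end{lemma}
\begin{proof}
Induct on $|\gamma|$. Since $(\gamma,\gamma)>0$, there is an $i$ with $(\gamma,i)>0$. Let $\varepsilon(L)$ be the largest number of initial letters $i$ in a word of $L$. We also induct on $\varepsilon(L)$.

Suppose $\varepsilon(L)=0$. Then $L$ is a module over a cyclotomic quotient $R^\Lambda(\gamma)$ with $\langle h_i,\Lambda\rangle=0$, and $\langle h_i,\Lambda-\gamma\rangle<0$. We use two results of Kang and Kashiwara \cite[Ths.~4.7 and 5.2]{KK}. First, this inequality implies that $L$ is a summand of $F_i^\Lambda M$, where $M=E_i^\Lambda L$. Second, there is an exact sequence
\[0\to R(i)\circ M\to M\circ R(i)\to F_i^\Lambda M\to0.\]
Thus $\pd L\le\pd M+1\le|\gamma|$.

Suppose $\varepsilon(L)=k>0$. Let $L(i^k)$ be the simple nilHecke module, which has projective dimension $k$. By \cite[\S3.2]{KL}, the module $L$ is the head of $L(i^k)\circ L'$ for a simple $L'$, and all the other composition factors have $\varepsilon<k$. Duality reverses induction \cite[Th.~2.2]{LV}, so $L$ embeds in $L'\circ L(i^k)$. This module and the cokernel have projective dimension at most $|\gamma|$ by induction. Hence so does $L$.
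\end{proof}

Call a finite dimensional $\Rr$-module {\bf admissible} if it is supported at points satisfying the hypothesis of Theorem \ref{thm:local}.

\begin{lemma}\label{lem:localpd}
If $L$ is admissible, then $\pd_{\cB_\sigma}L\le n$ for every face $\sigma$.
\end{lemma}
\begin{proof}
Let $z$ have face $\sigma$. In $R(\alpha_z)$, the dot $x_\infty$ is central, and $R(\alpha_z)=R'[x_\infty]$, where $R'$ is generated by idempotents, crossings and differences of dots. A total order on $\Omega$ determines a chamber of $\mathcal A_\sigma$. Under this correspondence the generators of $\cB_\sigma$ are the operators of the faithful polynomial representation \cite[\S2.3]{KL}, and seams give isomorphisms. So $\cB_\sigma$ is Morita equivalent to $R'$. It suffices to show that each composition factor $L_1$ of $L$ has projective dimension at most $n+1$ over $R(\alpha_z)$.

Group the strands by the eigenvalues of their dots on $L_1$, giving $\alpha_z=\sum\gamma_j$. The intertwiner which exchanges two strands with distinct eigenvalues is invertible. Comparing dimensions, $L_1$ is therefore induced from simple modules over the $R(\gamma_j)$, each having a single eigenvalue. After translating the dots, these are simple graded modules. Each $\gamma_j$ is weakly positive, by hypothesis in case (a) and by Lemma \ref{lem:pos}(2) in case (b). Lemma \ref{lem:KLR} gives $\pd L_1\le\sum|\gamma_j|=n+1$.
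\end{proof}

\subsection{A trace}

\begin{proposition}\label{prop:trace}
If $L\neq0$ is admissible, then $\pd_{\Rr}L=2n$ and $\Ext^{2n}_{\Rr}(L,L)\neq0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:localpd}, the spectral sequence \eqref{eq:ss} lies in the square $p,q\le n$. So $\pd L\le2n$, and $\Ext^{2n}(L,L)$ is the cokernel of $E_1^{n-1,n}\to E_1^{n,n}$. We construct a nonzero functional on this cokernel.

For an algebra $B$ and a finite dimensional module $N$, there is a pairing of Hochschild homology $HH_n(B)$ with $\Ext^n_B(N,N)=HH^n(B,\End_\kk N)$, given by
\[\langle b_0\otimes\dots\otimes b_n,\eta\rangle=\operatorname{tr}\big(b_0\,\eta(b_1,\dots,b_n)\big).\]
It is natural in $B$. For a chamber $c$ we have $\cB_c=S$, with the class $\mathrm{vol}=dx_1\wedge\dots\wedge dx_n\in HH_n(S)$. In the Koszul complex, every linear endomorphism of $L(c)$ is an $n$-cocycle, and $\langle\mathrm{vol},-\rangle$ takes its trace. So this functional is nonzero if $L(c)\neq0$.

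Let $\sigma_0<\dots<\sigma_n$ be a full chain. Each $\sigma_p$ determines an open half-space of $V_{\sigma_p}$ bounded by $V_{\sigma_{p-1}}$. Choose $u_p$ in it, and let $\operatorname{sgn}(\sigma_\bullet)$ be the sign of $\det(u_1,\dots,u_n)$. Define a functional on $E_1^{n,n}$ by
\[\operatorname{Tr}(\eta)=\sum_{\text{orbits of full chains}}\operatorname{sgn}(\sigma_\bullet)\,\langle\mathrm{vol},\eta_{\sigma_\bullet}\rangle.\]
It is well defined because $\What$ acts on both $\operatorname{sgn}$ and $\mathrm{vol}$ by the determinant. It is nonzero because every chamber lies in a full chain, by Lemma \ref{lem:faces}(1,5).

It remains to show that $\operatorname{Tr}$ kills the coboundary of a class attached to a chain which omits one dimension $j$. If $j<n$, then by Lemma \ref{lem:faces}(1,5) the chain has two completions, with the same chamber and opposite signs. Their contributions cancel. If $j=n$, then $\sigma=\sigma_{n-1}$ lies on one wall, between two chambers $c_\pm$ which give opposite signs. There are three cases.

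For a seam, $c_+\cong c_-$ compatibly with $S$, so the contributions cancel.

For a matter wall with weight $\varphi$, write $S=\kk[\varphi]\otimes S'$. Then $\cB_\sigma=P\otimes S'$, where $P$ is the path algebra of a $2$-cycle with arrows $a,b$, and $\varphi$ acts by $ab$ at one vertex and $ba$ at the other. These agree in $HH_0(P)$, so their Connes differentials agree in $HH_1(P)$. By the K\"unneth formula, the two classes $\mathrm{vol}$ agree in $HH_n(\cB_\sigma)$, and again the contributions cancel.

For a root wall with reflection $s$, the two completions form one orbit. So we need $\mathrm{vol}$ to vanish in the Hochschild homology of $\cB_\sigma(c_+,c_+)=\End_{S^s}(S)$. This homology is the torsion-free module $\Omega^n_{S^s}$. Where $S$ is \'etale over $S^s$, the image of $\mathrm{vol}$ is $\mathrm{vol}+s(\mathrm{vol})=0$. This holds in characteristic $2$ as well.
\end{proof}

\section{Proofs from Sections \ref{sec:alg} and \ref{sec:obs}}

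\subsection{Crepancy}\label{sec:pf-local}

\begin{proof}[Proof of Thm.~\ref{thm:local}]
Replace $A$ by $A_{\mathfrak m}$ and put $\Lambda=\Rr_{\mathfrak m}$. By Proposition \ref{prop:trace}, its global dimension is $2n=\dim A$. In particular, $\Ext^{2n}_\Lambda$ is right exact in each variable.

{\bf $\Lambda$ is MCM}: This step follows \cite{BH}. Let $\bar\Lambda$ be the quotient of $\Lambda$ by a maximal regular sequence in $\mathfrak m$, of length $k$. It contains a simple module $L$, and $\Ext^{2n}(\bar\Lambda,L)$ surjects onto $\Ext^{2n}(L,L)\neq0$. So $k\geq\pd\bar\Lambda\geq2n$. Dividing by a regular sequence raises projective dimension by its length, so every MCM $\Lambda$-module is projective.

{\bf $A$ is Gorenstein}: The ring $A=\se\Lambda\se$ is Cohen--Macaulay. Let $\omega$ be its canonical module. Then $N=\Hom_A(\se\Lambda,\omega)$ is MCM, and so projective. If $L$ is a simple quotient of $N$, then $\Ext^{2n}_A(\se L,\omega)=\Ext^{2n}_\Lambda(L,N)$ surjects onto $\Ext^{2n}_\Lambda(L,L)$. Hence $\se L\neq0$. Thus $N$ is a summand of a sum of copies of $\Lambda\se$. It follows that $\omega=\se N$ is free, and that the natural map
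\begin{equation}\label{eq:pairing}
\Lambda\se\to\Hom_A(\se\Lambda,A)
\end{equation}
is an isomorphism.

{\bf $A$ is normal and $\Lambda=\End_A(\Lambda\se)$}: Let $\mathfrak p$ be a prime of height one. As $\Lambda$ is the $A$-dual of a projective right module, $\Lambda_{\mathfrak p}$ has injective dimension at most $1$. Its global dimension is finite, so it is hereditary. Hence so is its corner $A_{\mathfrak p}$, and $A$ is normal. The map $\Lambda\to\End_A(\Lambda\se)$ is injective, because $\Lambda$ is an order in a matrix algebra over the simple ring $\operatorname{Frac}(S[\Z^n])\rtimes W$. It is surjective at each $\mathfrak p$ by \eqref{eq:pairing}. Both sides are reflexive, so it is an isomorphism.
\end{proof}

\subsection{Deformation}\label{sec:pf-deform}

We use the following consequence of the depth lemma twice. Suppose that
\begin{equation}\label{eq:depth}
0\to N_0\to N_1\to N_2\to N_3\to0
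\end{equation}
is exact over a local ring, that $N_0$ has depth at least $3$, that $N_1,N_2$ have depth at least $2$, and that $N_3$ has finite length. Then $N_3=0$.

\begin{proof}[Proof of Prop.~\ref{prop:deform}]
Let $\mathcal R$ be the complete local ring of $X_m(Q,\alpha)_O$ at the closed point of $p$. Let $R=\mathcal R/\pi$, and let $\Sigma=\End_R(M)$ be an NCCR. Since $R$ is normal and Gorenstein, so is $\mathcal R$. It suffices to find an NCCR of $\mathcal R$, since localizing and completing at the ideal of $p$ gives the complete local ring of the generic fiber.

{\bf Comparison with a free flavor}: Take a free flavor and put $\tilde\Lambda=\bR\otimes_{\bA}\mathcal R$ and $\Lambda=\tilde\Lambda/\pi$. The algebra $\tilde\Lambda$ is flat over $O$. By Theorem \ref{thm:local}(b) and flatness over $S^W$, the algebra $\Lambda$ is an NCCR outside codimension $5$. The right $\Lambda$-module $T=\Hom_R(\Lambda\se,M)$ is reflexive over $R$, with $T\se=M$ and $\End_\Lambda(T)=\Sigma$.

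We argue as in \cite{IW}. At primes of height at most $2$, the module $T$ is projective. At primes of height $3$, it has projective dimension at most $1$. Applying $\Hom(-,T)$ to a resolution and using \eqref{eq:depth}, we see that $\Ext^1_\Lambda(T,T)$ vanishes there. So these two properties hold on an open set $U\subset\Spec R$ whose complement has codimension at least $4$. Since $\Sigma$ is MCM,
\[H^0(U,\Sigma)=\Sigma,\qquad H^1(U,\Sigma)=H^2(U,\Sigma)=0.\]

{\bf Lifting the algebra}: We lift $T|_U$ successively to $\tilde\Lambda/\pi^j$-modules $T_j$ on $U$, flat over $O/\pi^j$. Lifts exist locally, by lifting a projective resolution of length one. They are locally isomorphic since the local $\Ext^1$ vanishes. The obstruction to gluing lies in $H^2(U,\Sigma)=0$. The same local vanishing gives exact sequences
\[0\to\Sigma|_U\to\cEnd(T_{j+1})\to\cEnd(T_j)\to0.\]
Hence $\tilde\Sigma=\varprojlim\Gamma(U,\cEnd(T_j))$ is $\pi$-torsion-free with $\tilde\Sigma/\pi=\Sigma$. It is therefore a finite MCM $\mathcal R$-algebra of finite global dimension.

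{\bf Lifting the module}: Put $M_j=T_j\se$ and $\tilde M=\varprojlim\Gamma(U,M_j)$. Since $M$ is reflexive and the complement of $U$ has codimension at least $3$, the module $H^1(U,M)$ is finitely generated \cite[VIII, Cor.~2.3]{SGA2}. The images of the connecting maps $\Gamma(U,M_j)\to H^1(U,M)$ increase with $j$, so they are constant for $j\geq j_0$. Thus every section of $M_j$ lifts to $M_{j+1}$ after a correction which vanishes modulo $\pi^{j-j_0}$.

It follows that $\tilde M/\pi$ is the image of $\Gamma(U,M_{j_0+1})$ in $M$. So $\tilde M$ is finitely generated, and $\tilde M/\pi=M$ on $U$. At primes of $R$ of height at most one, $M$ is free. There $\tilde M$ is free as well, and $\tilde\Sigma\to\End_{\mathcal R}(\tilde M^{**})$ is an isomorphism. Both sides are reflexive, so the locus where this map is not an isomorphism is a divisor. A nonempty divisor would contain one of those primes. Hence $\tilde\Sigma$ is an NCCR.
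\end{proof}

\subsection{Minimal orbits}\label{sec:pf-min}

Let $\mathfrak g$ be simple of type D or E, with Dynkin diagram $\Delta$, branch node $\star$ and Coxeter number $h$. In this subsection $G$ is its simply connected group. The orbit $\cO$ has dimension $2h-2$.

Let $\cU=U(\mathfrak g)/\mathcal J$, where $\mathcal J$ is the Joseph ideal. This ring is simple, $\gr\cU=\C[\overline\cO]$, and its infinitesimal character is $\rho-\varpi_\star$ \cite{Jos,BJ}. Let $\cC$ be the category of finitely generated $G$-equivariant right $\cU$-modules. The objects $V\otimes\cU$, for finite dimensional representations $V$, are projective, and $\Ext_\cC=\Ext_\cU^G$.

\begin{lemma}\label{lem:HC}
The ring $\cU$ has infinite global dimension. If $N\in\cC$ satisfies $\Ext^k_\cU(N,N)=0$ for $1\le k\le h-2$, then $N$ is projective.
\end{lemma}
\begin{proof}
{\bf The blocks}: The objects of $\cC$ are the Harish-Chandra bimodules killed on the right by $\mathcal J$. They have finite length, and decompose by their left generalized infinitesimal characters, which are integral. By translation, each summand of $\cC$ is equivalent to the summand $\cC_I$ with character $\rho-\sum_{i\in I}\varpi_i$, for some $I\subset\Delta$. Let $T_I\colon\cC_\emptyset\to\cC_I$ be translation, with exact biadjoint $T_I^*$.

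We use the standard description of simple bimodules and their annihilators by Kazhdan--Lusztig cells \cite{BG}, \cite[Kap.~5--7, 14, 16]{Jan}. Since $\mathcal J$ is the maximal ideal with its character, the simples of $\cC_\emptyset$ are indexed by the left cell of the simple reflection $s_\star$. The $W$-graph of this cell is $\Delta$, with descent set $\{i\}$ at the vertex $i$ \cite[\S3]{Lus}. Explicitly:
\begin{enumerate}
\item $\cC_\emptyset$ has one simple $L_i$ for each $i\in\Delta$;
\item $T_IL_i\neq0$ exactly when $I\subset\{i\}$, and these are the simples of $\cC_I$;
\item $P_i=T_i^*T_iL_i$ has class $2[L_i]+\sum_{j\sim i}[L_j]$, summed over the neighbors of $i$.
\end{enumerate}

The object $\cU=T_\star L_\star$ is projective. If $T_iL_i$ is projective, then so is $T_jP_i=T_jL_j$ for $j\sim i$. Hence $\cC_I$ is semisimple for all $I\neq\emptyset$. By adjunction, $P_i$ is both the projective cover and the injective hull of $L_i$. The composites $P_i\to P_j\to P_i$ for $j\sim i$ are therefore nonzero. Since $\Delta$ is a tree, we can rescale so that these agree at each vertex. So $\cC_\emptyset$ is the category of modules over the zigzag algebra $B$ of $\Delta$ \cite{HK}; compare \cite{KM}. This algebra is symmetric and not semisimple, which proves the first claim.

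{\bf Self-extensions}: Let $N$ be an indecomposable nonprojective $B$-module. The algebra $B$ is the trivial extension of a path algebra $\C\Delta$. It has finite representation type, so $N$ is gradable. By Happel's theorem \cite{Hap}, the graded stable category of $B$ is $D^b(\C\Delta)$. The Auslander--Reiten translate $\tau$ corresponds to the second syzygy, up to a grading shift. So $\Ext_B^{2j}(N,N)$ contains $\Hom_{D^b(\C\Delta)}(\tau^jN,N)$ for $j\geq1$.

Let $N$ lie in the $\tau$-orbit labeled by $i\in\Delta$. If $i$ is not a leaf, the mesh relations show that this space is nonzero for $j=1$. If $i$ is a leaf at distance $r$ from $\star$, they show that it is one dimensional for $j=r+1$. In types D and E we always have $2r+2\le h-2$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:min}]
Suppose that $\End(\widehat M)$ is an NCCR of the complete local ring.

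{\bf Equivariance}: Over a regular local ring, a reflexive module with free endomorphism ring is free, by the theorem of Auslander and Goldman. So $\widehat M$ is locally free away from $0$, and $\Ext^1(\widehat M,\widehat M)=0$ by \eqref{eq:depth}. A module with no self-extensions is the completion of a graded module $M$ \cite[Prop.~6.1]{KMV}. We may now assume the field is $\C$. The graded algebra $\Sigma=\End(M)$ has finite global dimension. It is MCM, so the bundle $E=M|_\cO$ satisfies
\begin{equation}\label{eq:vanish}
H^k(\cO,\cEnd E)=0\qquad\text{for }1\le k\le2h-4.
\end{equation}
In particular, $E$ descends to a rigid bundle on the projective variety $\cO/\C^*$, and this bundle is isomorphic to all its $G$-translates. The resulting extension of $G$ by its automorphism group splits, because $G$ is semisimple and simply connected. So $E$ is $G\times\C^*$-equivariant.

{\bf Quantization}: Let $\cU_\hbar$ be the Rees algebra of $\cU$. The algebras $\cU_\hbar/\hbar^j$ localize to sheaves on $\cO$. By \eqref{eq:vanish} and reductivity, $E$ lifts to a compatible system of equivariant locally free right modules $E_j$ over them. All the cohomology groups below are finite dimensional in each degree, so degreewise inverse limits are exact. Put
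\[H^k=\varprojlim H^k(\cO,E_j),\qquad\Sigma_\hbar=\varprojlim H^0(\cO,\cEnd E_j).\]
By \eqref{eq:vanish}, the algebra $\Sigma_\hbar$ is a flat deformation of $\Sigma$. Hence $\Sigma_1=\Sigma_\hbar/(\hbar-1)$ has finite global dimension.

We have exact sequences $H^k\xrightarrow{\hbar}H^k\to H^k(\cO,E)\to H^{k+1}$. For $1\le k\le2h-4$, the space $H^k(\cO,E)$ is finite dimensional. So $H^k$ is bounded below in degree, and is finitely generated over $\C[\hbar]$. As $\cU$ has no nonzero finite dimensional modules, $H^k/(\hbar-1)=0$ in this range. Similarly, $H^0$ is finitely generated over $\cU_\hbar$, and $H^0/\hbar$ has finite codimension in $M$. Thus $H^0/\hbar^j$ localizes to $E_j$, and $N=H^0/(\hbar-1)$ is a nonzero object of $\cC$.

A graded free resolution of $H^0$ gives a spectral sequence
\[\Ext^p_{\cU_\hbar}(H^0,H^q)\ \Longrightarrow\ \varprojlim H^{p+q}(\cO,\cEnd E_j).\]
Set $\hbar=1$. The rows $1\le q\le2h-4$ disappear. Using \eqref{eq:vanish}, we find that $\End_\cU(N)=\Sigma_1$ and $\Ext^k_\cU(N,N)=0$ for $1\le k\le2h-4$. By Lemma \ref{lem:HC}, the module $N$ is projective. Since $\cU$ is simple, $N$ is also a generator. So $\Sigma_1$ is Morita equivalent to $\cU$, whose global dimension is infinite. This is a contradiction.
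\end{proof}

\appendix
\section{Quivers with one vertex}

Let $\Gamma$ have one vertex and $g\geq2$ loops, and let $w\geq1$. For $v=2$ and $w=1$, Finkelberg and Goncharov showed that $\fM_\C$ has a symplectic resolution \cite{FG}. For $v\le3$ there is no affine diagram, so real flavors suffice. For $v=4$, the commutator of two loops is a full affine diagram $\iota\colon D\to Q$, with $D$ a square.

\begin{proof}[Proof of Cor.~\ref{cor:C}]
A diagram of type D or E has $|\delta|\geq6$, so there is none for $v\le4$. For $v\geq5$, immerse $\tilde D_4$ using three distinct half-edges of loops and one edge to $\infty$. The first claim now follows from Theorem \ref{thm:A}.

Let $v=4$. The monopole formula shows that $\fM_\C$ is conical, and it has symplectic singularities by \cite{Bel}. Suppose it has a projective symplectic resolution. Then so does each fiber of a graded Poisson deformation \cite[Th.~5.5]{Nam}, and in particular the generic mass deformation $\fM_m$. Place the square at a generic translate of the $\xi$ of Lemma \ref{lem:lift}. We obtain a point $p$ where $\fM_m$ is \'etale locally $\overline\cO\times T^*\Gm$, with $\cO$ the minimal orbit of $\mathfrak{sl}_4$. This singularity is terminal, so the resolution is small near $p$. A relatively ample divisor then gives a Weil divisor which is not $\Q$-Cartier at $p$. We show that there is no such divisor.

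No root vanishes at $p$. So we may pass to the \'etale $W$-cover of a neighborhood of $p$ whose coordinate ring is $\bigoplus_\lambda\bS^\circ\phi_\lambda\lambda$, specialized at $m$. Away from the zeros of the weights, this cover is open in $T^*\Gm^4$, so it has trivial class group there. Near a general zero of a weight $\varphi=x_a-x_b+m_e$, it has the equation $r^+r^-=\varphi$. Thus
\[\operatorname{div}(\varphi)=E^+_\varphi+E^-_\varphi,\qquad\operatorname{div}(\lambda)=\sum_\varphi(\lambda_a-\lambda_b)E^+_\varphi,\]
and the prime divisors $E_\varphi^+$ generate the class group.

Average over $W$. A multiple of any divisor from $\fM_m$ becomes linearly equivalent to $\sum d_eE^+_\varphi$, where the coefficient depends only on the edge $e$ of $\varphi$. Only the four weights of the square vanish at $p$. Since $\iota^*d$ is a coboundary, there is a $\lambda$ with $\lambda_a-\lambda_b=d_e$ for all four. Our divisor agrees with $\operatorname{div}(\lambda)$ near $p$, and so it is Cartier there.
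\end{proof}

\end{document}
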